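\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\de}{\partial}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Schauder estimates for KFP operators]{A short proof of
the Schauder estimates for Kolmogorov-Fokker-Planck operators with
coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biagi and Bramanti proved Schauder estimates for the degenerate operators
\[
\LL u=\sum_{i,j=1}^{q}a_{ij}(x,t)\de^2_{x_ix_j}u+\langle Bx,\nabla u\rangle-\de_tu
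\]
whose coefficients are H\"older continuous in $x$ and merely measurable in $t$.
We give a short, self-contained proof of their theorem. Testing the equation
against a derivative of a single Gaussian, transported along the drift, yields
one inequality for the Gaussian mollifications of $u$. The estimates in space,
the estimates in time and the control of lower order terms all follow from it.
No singular integrals, parametrix, cutoff functions or Besov spaces are used.
The proof also gives global H\"older continuity of $\de^2_{x_ix_j}u$ in space
and time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{The problem and earlier work}

For $1\le q\le N$, the subject of this note is the Kolmogorov-Fokker-Planck
(KFP) operator
\begin{equation}\label{L}
\LL u=\sum_{i,j=1}^{q}a_{ij}(x,t)\,\de_{ij}u+Yu,\qquad
Yu=\sum_{j,k=1}^{N}b_{jk}x_k\,\de_ju-\de_tu,
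\end{equation}
where $(x,t)\in\R^{N+1}$, $\de_j=\de_{x_j}$ and $\de_{ij}=\de_i\de_j$. Two
structural conditions are in force.

\begin{itemize}
\item[\textbf{(H1)}] The matrix $A_0=(a_{ij})_{i,j=1}^q$ is measurable and
symmetric, and there is $\nu>0$ such that $\nu I_q\le A_0(x,t)\le\nu^{-1}I_q$
for all $x$ and a.e.\ $t$.

\item[\textbf{(H2)}] There are integers $q=m_0\ge m_1\ge\dots\ge m_n\ge1$ with
sum $N$ such that
\[
B=(b_{jk})=
\begin{pmatrix}
0&0&\cdots&0&0\\
B_1&0&\cdots&0&0\\
0&B_2&\cdots&0&0\\
\vdots&\vdots&\ddots&\vdots&\vdots\\
0&0&\cdots&B_n&0
\end{pmatrix},
\]
with $B_l$ of size $m_l\times m_{l-1}$ and of rank $m_l$.
\end{itemize}

The geometry of these operators was described by Lanconelli and Polidoro
\cite{LP}. Schauder estimates for coefficients that are independent of time, or
H\"older continuous in time, are due to Lunardi \cite{Lu} and to Di Francesco
and Polidoro \cite{DP}, among others. In the parabolic case $q=N$, Brandt
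\cite{Br} found that the estimates in space need no continuity in time of the
data. Knerr \cite{Kn} showed that the second derivatives are nevertheless
H\"older continuous in time.

Biagi and Bramanti \cite{BB} extended both facts to \eqref{L}. They start from
pointwise bounds on all derivatives of the fundamental solution built in
\cite{BP} for coefficients $a_{ij}(t)$. They continue with representation
formulas, singular integrals, estimates on small balls, interpolation
inequalities and a covering argument.

Several other approaches are known, and they cover situations that we do not
treat. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} had obtained the
estimates in space, also for nonlinear drifts, by parametrix expansions and
duality in Besov spaces. For the kinetic operator ($n=1$, $B_1=I_q$), Henderson
and Wang \cite{HW} use kernel estimates followed by a perturbation argument,
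and Dong and Yastrzhembskiy \cite{DY} obtain global estimates in all variables
by Campanato's method. Lucertini, Pagliarani and Pascucci \cite{LPP2} prove
global estimates in space and time for the Cauchy problem, for more general $B$
and for exponents below that of the coefficients. They rely on their parametrix
construction \cite{LPP1} of the fundamental solution of $\LL$. Recently Dong and
Wang \cite{DW} showed that regularity of the data in $x_{q+1},\dots,x_N$ cannot
be dispensed with.

Our purpose is to prove the theorem of \cite{BB} with nothing beyond calculus
with Gaussians.

\subsection{Assumptions and main result}

Let $q_k=2l+1$ if the variable $x_k$ belongs to the $l$-th block,
$0\le l\le n$. Set
\[
E(t)=e^{-tB},\qquad
D_\lambda=\operatorname{diag}(\lambda^{q_1},\dots,\lambda^{q_N}),\qquad
\|x\|=\sum_{k=1}^N|x_k|^{1/q_k}.
\]
For $\xi=(x,t)$ and $\eta=(y,s)$, the quasi-distance attached to $\LL$ is
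\[
d(\xi,\eta)=\|x-E(t-s)y\|+|t-s|^{1/2}.
\]
We work on $S_T=\R^N\times(-\infty,T)$, and $\|\cdot\|_\infty$ is the norm of
$L^\infty(S_T)$. The function spaces are those of \cite{BB}.

\begin{definition}
For $0<\alpha<1$, put
\[
|f|_{C^\alpha}=\sup_{\xi\ne\eta}\frac{|f(\xi)-f(\eta)|}{d(\xi,\eta)^\alpha},
\qquad
|f|_{C^\alpha_x}=\operatorname*{ess\,sup}_{t<T}\,\sup_{x\ne y}
\frac{|f(x,t)-f(y,t)|}{\|x-y\|^\alpha},
\]
where $\xi,\eta\in S_T$. Adding $\|f\|_\infty$ gives the norms
$\|f\|_{C^\alpha}$ and $\|f\|_{C^\alpha_x}$ of the spaces $C^\alpha(S_T)$ and
$C^\alpha_x(S_T)$.
\end{definition}

The last assumption uses this definition with $T=+\infty$.

\begin{itemize}
\item[\textbf{(H3)}] For some $\alpha\in(0,1)$, the number
$\Lambda=\max_{i,j}\|a_{ij}\|_{C^\alpha_x(\R^{N+1})}$ is finite.
\end{itemize}

\begin{definition}
A bounded continuous function $u$ on $\overline{S_T}$ belongs to
$\mathcal S^0(S_T)$ if the distributions $\de_iu$, $\de_{ij}u$ ($i,j\le q$) and
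$Yu$ are in $L^\infty(S_T)$. It belongs to $\mathcal S^\alpha(S_T)$ if they are
in $C^\alpha_x(S_T)$.
\end{definition}

\begin{theorem}[Schauder estimates]\label{main}
Assume \emph{(H1)--(H3)}. Let $T\in\R$, and let $u\in\mathcal S^0(S_T)$ satisfy
$\LL u\in C^\alpha_x(S_T)$. Then $\de_iu$ and $\de_{ij}u$ $(i,j\le q)$ are
continuous on $\overline{S_T}$, and
\begin{equation}\label{schauder}
\begin{split}
\sum_{i,j=1}^q\|\de_{ij}u\|_{C^\alpha}+\|Yu\|_{C^\alpha_x}
&+\sum_{i=1}^q\|\de_iu\|_{C^\alpha}+\|u\|_{C^\alpha}\\
&\le c\,\big(\|\LL u\|_{C^\alpha_x}+\|u\|_\infty\big),
\end{split}
\end{equation}
where $c$ depends only on $\alpha,B,\nu,\Lambda$.
\end{theorem}

\begin{remark}
This contains both parts of the main theorem of \cite{BB} (Theorem~1.7 of the
arXiv version). That theorem concerns $u\in\mathcal S^\alpha(S_T)$, and such $u$
satisfy our hypotheses by (H3). Its first part is \eqref{schauder} with the
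smaller norm $\|\de_{ij}u\|_{C^\alpha_x}$ on the left. Its second part is the
bound
\[
|\de_{ij}u(\xi)-\de_{ij}u(\eta)|\le
c\,\big(\|\LL u\|_{C^\alpha_x}+\|u\|_{C^\alpha}\big)
\big(d(\xi,\eta)^\alpha+|t-s|^{\alpha/q_N}\big)
\]
on compact sets $K\times[\tau,T]$. By \eqref{schauder}, this holds on all of
$\overline{S_T}$ and without the term $|t-s|^{\alpha/q_N}$. This improvement
was first obtained in \cite{DY,LPP2}, in the settings described above.
\end{remark}

\subsection{Method and structure of the paper}

Let $u_r$ be the convolution of $u$, in $x$ alone, with a Gaussian of width
$r^{q_k}$ in the variable $x_k$. For a multi-index $\beta$ put
$\omega(\beta)=\sum_kq_k\beta_k$. The whole proof rests on the inequality
\[
|\de^\beta u_r|\le
c\,\Big(|\LL u|_{C^\alpha_x}+\Lambda\sum_{i,j=1}^q\|\de_{ij}u\|_\infty\Big)\,
r^{2+\alpha-\omega(\beta)}\qquad\text{if }\omega(\beta)\ge3 .
\]

Several ideas are borrowed. Reading H\"older continuity from derivatives of
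Gaussian mollifications is classical \cite{Ta}. Trudinger \cite{Tr} proved
Schauder estimates through mollifications, and Dong and Kim \cite{DK} did so
mollifying only some of the variables. Freezing coefficients along the flow of
the drift appears in \cite{KP,CHM,LPP1}. The closest argument known to us is
that of Hao, Wu and Zhang \cite[Section~3]{HWZ}, who prove the estimate in space
for $q=N$ before turning to nonlocal kinetic equations. They bound a
Littlewood--Paley block of $u$ only at the point where the coefficients are
frozen, which makes cutoff functions unnecessary. We use the same device. Their
proof also needs an integral estimate for the dyadic blocks of the heat kernel,
the Besov characterization of H\"older spaces and an interpolation inequality.

The further simplification here comes from using a Gaussian mollifier. It
merges with the fundamental solution of the frozen operator into one Gaussian,
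which is never singular and is estimated by a change of variables. Moreover,
both $\de_r$ and the commutator of the mollification with $Y$ are expressed
exactly by space derivatives of $u_r$. Hence the inequality above also replaces
the interpolation inequalities and gives the regularity in time.

Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:model}
contains the only kernel estimate, which concerns coefficients depending on
time alone. In Section~\ref{sec:proof} we prove the inequality above and deduce
Theorem~\ref{main}, first in space and then in time. No result of the cited
papers is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

The letter $c$ denotes constants depending only on $\alpha,B,\nu,\Lambda$ and on
the multi-indices involved. Only multi-indices of length at most $4$ are needed.
Those with $\omega(\gamma)\le2$ give exactly the derivatives
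$\de^\gamma u=u,\ \de_iu,\ \de_{ij}u$ with $i,j\le q$.

By (H2), $q_j=q_k+2$ whenever $b_{jk}\ne0$. Hence
$D_\lambda BD_\lambda^{-1}=\lambda^2B$, and
\begin{equation}\label{hom}
E(\lambda^2t)=D_\lambda E(t)D_\lambda^{-1},\qquad
\|D_\lambda x\|=\lambda\|x\|\qquad(\lambda>0).
\end{equation}

\subsection{Coordinates moving with the drift}

Given $(x,t)\in\overline{S_T}$, set
\begin{equation}\label{Phi}
\Phi(z,s)=\big(E(-s)(x-z),\,t-s\big),\qquad
Z_i=\langle E(s)e_i,\nabla_z\rangle .
\end{equation}
The map $\Phi$ is a smooth diffeomorphism of $\R^N\times(0,\infty)$ onto $S_t$.
The chain rule, which is valid for distributions, gives
\begin{equation}\label{chain}
\de_s(F\circ\Phi)=(YF)\circ\Phi,\qquad
Z_iZ_j(F\circ\Phi)=(\de_{ij}F)\circ\Phi .
\end{equation}
In particular, let $F$ be continuous on $\overline{S_T}$ with
$YF\in L^\infty(S_T)$. Then $F\circ\Phi$ is continuous with a bounded
$s$-derivative, so it is Lipschitz in $s$ for every $z$, with constant
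$\|YF\|_\infty$. In the original variables this reads
\begin{equation}\label{flow}
|F(E(t-s)y,t)-F(y,s)|\le|t-s|\,\|YF\|_\infty\qquad(y\in\R^N,\ s,t\le T).
\end{equation}

\subsection{Gaussian mollification}

For a symmetric positive definite $N\times N$ matrix $C$, let
\[
G_C(z)=(4\pi)^{-N/2}(\det C)^{-1/2}\,e^{-\frac14\langle C^{-1}z,z\rangle}.
\]
Its Fourier transform is $p\mapsto e^{-\langle Cp,p\rangle}$. So, if $C(s)$ is
locally Lipschitz,
\begin{equation}\label{heat}
\de_sG_{C(s)}=\sum_{j,k=1}^NC'_{jk}(s)\,\de_{jk}G_{C(s)}
\end{equation}
wherever $C'(s)$ exists. Our mollifier is $g_r=G_{D_r^2}$, $r>0$. It satisfies
\begin{equation}\label{gauss}
\de_rg_r=\sum_{k=1}^N2q_k\,r^{2q_k-1}\de_{kk}g_r,\qquad
z_k\,g_r=-2r^{2q_k}\de_kg_r .
\end{equation}
Write $f_r=f*g_r$; all convolutions are in the space variables. Scaling, and
the fact that $\int\de^\beta g_r=0$ for $\beta\ne0$, give
\begin{equation}\label{trivial}
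\begin{aligned}
\|\de^\beta f_r\|_\infty&\le c\,r^{-\omega(\beta)}\|f\|_\infty,\\
\|\de^\beta f_r\|_\infty&\le c\,r^{\alpha-\omega(\beta)}|f|_{C^\alpha_x}
\qquad(\beta\ne0).
\end{aligned}
\end{equation}
The second bound has the following classical converse.

\begin{lemma}\label{lem:converse}
Let $u\in\mathcal S^0(S_T)$, let $w=\de^\gamma u$ with $\omega(\gamma)\le2$,
and write $w_r=\de^\gamma u_r$. Suppose that, for some constant $J$,
\begin{equation}\label{hyp}
|\de^\beta w_r|\le J\,r^{\alpha-\omega(\beta)}\quad\text{on }\overline{S_T},
\qquad\text{for }r>0\text{ and }1\le|\beta|\le2 .
\end{equation}
Then $w$ has a representative continuous on $\overline{S_T}$, and on this set
\[
|w-w_r|\le cJr^\alpha,\qquad |w(x,t)-w(y,t)|\le cJ\|x-y\|^\alpha .
\]
\end{lemma}

\begin{proof}
The functions $w_r=u*\de^\gamma g_r$ are continuous on $\overline{S_T}$ and tend
to $w$ in distributions as $r\to0$. By \eqref{gauss} and \eqref{hyp},
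$|\de_rw_r|\le cJr^{\alpha-1}$. Integrating in $r$ shows that the convergence is
uniform and gives the first bound. Now take $r=\|x-y\|$. Then
$|x_k-y_k|\le r^{q_k}$, so
\[
|w_r(x,t)-w_r(y,t)|\le\sum_{k=1}^N|x_k-y_k|\,Jr^{\alpha-q_k}\le NJr^\alpha .
\]
Together with the first bound, this gives the second.
\end{proof}

\section{The kernel for measurable coefficients $a_{ij}(t)$}\label{sec:model}

In what follows a $q\times q$ matrix is regarded as an $N\times N$ matrix by
adding zero rows and columns. The comparison of matrices in the next proof goes
back to \cite{LP,BP}. It is the only place where the rank condition in (H2)
is used.

\begin{lemma}\label{lem:kernel}
Let $A(s)$ be a measurable symmetric $q\times q$ matrix with
$\nu I_q\le A(s)\le\nu^{-1}I_q$ for a.e.\ $s>0$. For $r>0$ and $s\ge0$ put
\begin{equation}\label{C}
C(s)=D_r^2+\int_0^sE(\sigma)A(\sigma)E(\sigma)^T\,d\sigma .
\end{equation}
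Then, for every multi-index $\beta$ and for $\theta\in\{0,\alpha\}$,
\begin{equation}\label{kernel}
\int_{\R^N}|\de^\beta G_{C(s)}(z)|\,\|E(-s)z\|^\theta\,dz
\le c\,(r^2+s)^{(\theta-\omega(\beta))/2}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $C_0=\int_0^1E(\sigma)I_qE(\sigma)^Td\sigma$ is positive definite.
Indeed, if $\langle C_0p,p\rangle=0$, then the polynomials
$\sigma\mapsto\langle p,E(\sigma)e_i\rangle$, $i\le q$, vanish. So $p$ is
orthogonal to $B^le_1,\dots,B^le_q$ for $0\le l\le n$. These vectors span the
$l$-th block, because $B_1,\dots,B_n$ are onto. Hence $p=0$.

For $s>0$ we have $D_{\sqrt s}^{-1}AD_{\sqrt s}^{-1}=A/s$, so \eqref{hom} gives
\[
C(s)=D_r^2+D_{\sqrt s}
\Big(\int_0^1E(\sigma)A(s\sigma)E(\sigma)^Td\sigma\Big)D_{\sqrt s}.
\]
The matrix in parentheses lies between $\nu C_0$ and $\nu^{-1}C_0$. Put
$\rho=\sqrt{r^2+s}$ and $\widetilde C=D_\rho^{-1}C(s)D_\rho^{-1}$. Since
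$r^{2q_k}+s^{q_k}$ is comparable to $\rho^{2q_k}$, we obtain
\[
c^{-1}I_N\le\widetilde C\le c\,I_N,
\]
which is also true for $s=0$. By \eqref{hom}, the substitution $z=D_\rho y$
turns the left side of \eqref{kernel} into
\[
\rho^{\theta-\omega(\beta)}\int_{\R^N}|\de^\beta G_{\widetilde C}(y)|\,
\|E(-s/\rho^2)y\|^\theta\,dy .
\]
This integral is at most $c$, because
$|\de^\beta G_{\widetilde C}(y)|\le c\,e^{-|y|^2/c}$ and $0\le s/\rho^2\le1$.
\end{proof}

\section{Schauder estimates for coefficients $a_{ij}(x,t)$}\label{sec:proof}

In this section $u$ is as in Theorem~\ref{main}, $f=\LL u$, and
\[
M=|f|_{C^\alpha_x}+\Lambda\sum_{i,j=1}^q\|\de_{ij}u\|_\infty,\qquad
H=\|f\|_{C^\alpha_x}+\|u\|_\infty .
\]
Both numbers are finite by assumption.

\subsection{The basic inequality}

\begin{proposition}\label{prop:key}
If $\omega(\beta)\ge3$ and $r>0$, then
\begin{equation}\label{key}
|\de^\beta u_r|\le c\,M\,r^{2+\alpha-\omega(\beta)}\qquad
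\text{on }\overline{S_T}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $(x,t)\in\overline{S_T}$, and let $\Phi$ and $Z_i$ be as in \eqref{Phi}.
Freeze the coefficients on the integral curve of $Y$ issuing from $(x,t)$:
\[
A(s)=A_0(\Phi(0,s)).
\]
This matrix is measurable in $s$, since $A_0$ is measurable, and continuous in
space for a.e.\ time. With $C(s)$ as in \eqref{C}, define
\[
v=u\circ\Phi,\qquad \Psi(z,s)=\de^\beta G_{C(s)}(z),\qquad
I(s)=\int_{\R^N}v(z,s)\,\Psi(z,s)\,dz .
\]
Then $I(0)=\de^\beta u_r(x,t)$. Since $u$ is bounded, \eqref{kernel} with
$\theta=0$ shows that $I(s)\to0$ as $s\to\infty$.

The function $v$ is bounded, and Lipschitz in $s$ uniformly in $z$. The kernel
$\Psi$ is locally Lipschitz in $s\ge0$, and by \eqref{heat}
\[
\de_s\Psi=\sum_{i,j=1}^qA_{ij}(s)\,Z_iZ_j\Psi\qquad\text{for a.e.\ }s.
\]
Both $\Psi$ and $\de_s\Psi$ have Gaussian decay in $z$, uniformly for bounded
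$s$. So $I$ is locally Lipschitz on $[0,\infty)$, and
$I'=\int(\Psi\,\de_sv+v\,\de_s\Psi)\,dz$ a.e.

For a.e.\ fixed $s$, the identity $Z_iZ_jv=(\de_{ij}u)\circ\Phi$ of
\eqref{chain} holds between tempered distributions in $z$, and $Z_iZ_j$ has
constant coefficients. We may therefore move $Z_iZ_j$ from $\Psi$ to $v$. This
gives $I'(s)=\int h\,\Psi\,dz$, where
\begin{align*}
h&=(Yu)\circ\Phi+\sum_{i,j=1}^qA_{ij}(s)\,(\de_{ij}u)\circ\Phi\\
&=f\circ\Phi+\sum_{i,j=1}^q\big[a_{ij}(\Phi(0,s))-a_{ij}\circ\Phi\big]\,
(\de_{ij}u)\circ\Phi .
\end{align*}
The points $\Phi(0,s)$ and $\Phi(z,s)$ have the same time coordinate, and their
space coordinates differ by $E(-s)z$. Hence
\[
|h(z,s)-f(\Phi(0,s))|\le M\,\|E(-s)z\|^\alpha\qquad\text{a.e.}
\]
Since $\int\Psi\,dz=0$, subtracting $f(\Phi(0,s))$ from $h$ does not change
$I'(s)$. By \eqref{kernel} with $\theta=\alpha$,
\[
|\de^\beta u_r(x,t)|\le\int_0^\infty|I'(s)|\,ds
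\le cM\int_0^\infty(r^2+s)^{(\alpha-\omega(\beta))/2}\,ds .
\]
As $\omega(\beta)>2+\alpha$, the last integral equals
$c\,r^{2+\alpha-\omega(\beta)}$.
\end{proof}

\subsection{Estimates in space}

\begin{proposition}\label{prop:space}
We have $M+\|Yu\|_{C^\alpha_x}\le cH$. If $\omega(\gamma)\le2$, then
$w=\de^\gamma u$ is continuous on $\overline{S_T}$, and
\begin{equation}\label{space}
\|w\|_{C^\alpha_x}\le cH,\qquad |w-w_r|\le cHr^\alpha\quad(r>0).
\end{equation}
\end{proposition}

\begin{proof}
\textsc{Step I: the bound on $M$.} By \eqref{key}, Lemma~\ref{lem:converse}
applies to $w=\de_{ij}u$ with $J=cM$. With \eqref{trivial}, it gives
\[
\|\de_{ij}u\|_\infty\le\|w-w_r\|_\infty+\|\de_{ij}u_r\|_\infty
\le cMr^\alpha+c\,r^{-2}\|u\|_\infty .
\]
Thus $M\le|f|_{C^\alpha_x}+c\,r^\alpha M+c\,r^{-2}\|u\|_\infty$ for every $r>0$.
Choosing $r$ with $c\,r^\alpha=1/2$, we get $M\le cH$.

\smallskip
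\textsc{Step II: the H\"older bounds.} By Step~I,
$\|\de_{ij}u\|_\infty\le cH$. Taylor's formula gives
$|\de_iu_r|\le2\|u_r\|_\infty+\|\de_{ii}u_r\|_\infty$. Therefore
\begin{equation}\label{low}
|\de^\mu u_r|\le cH\qquad\text{if }\omega(\mu)\le2,\ r>0 .
\end{equation}
Now let $\omega(\gamma)\le2$ and $1\le|\beta|\le2$. We claim that
\[
|\de^{\beta+\gamma}u_r|\le cHr^{\alpha-\omega(\beta)}\qquad(r>0).
\]
For $r\ge1$ this follows from the first line of \eqref{trivial}. For $r<1$ it
follows from \eqref{key} if $\omega(\beta+\gamma)\ge3$, because
$r^{2-\omega(\gamma)}\le1$. Otherwise it follows from \eqref{low}, because
$r^{\alpha-\omega(\beta)}\ge1$.

Lemma~\ref{lem:converse} with $J=cH$, together with \eqref{low}, now gives the
continuity of $w$ and \eqref{space}. The bound on $Yu=f-\sum a_{ij}\de_{ij}u$
follows from \eqref{space} and (H3).
\end{proof}

\subsection{Estimates in space and time}

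\begin{proof}[Proof of Theorem \ref{main}]
Let $w=\de^\gamma u$ with $\omega(\gamma)\le2$. By Proposition~\ref{prop:space},
it only remains to show that $|w|_{C^\alpha}\le cH$.

We first compute $Yw_r$. For a Schwartz function $\varphi(z)$ one has
$x_k(F*\varphi)=(x_kF)*\varphi+F*(z_k\varphi)$. Taking $F=\de_ju$ gives, in
distributions,
\[
Y(u*\varphi)=(Yu)*\varphi+\sum_{j,k=1}^Nb_{jk}\,\de_j\big(u*(z_k\varphi)\big).
\]
Choose $\varphi=\de^\gamma g_r$. Applying $\de^\gamma$ to the second identity in
\eqref{gauss}, we find
$z_k\varphi=-2r^{2q_k}\de^{\gamma+e_k}g_r-\gamma_k\de^{\gamma-e_k}g_r$, where the
last term is absent if $\gamma_k=0$. Hence
\[
Yw_r=\de^\gamma(Yu)_r-\sum_{j,k=1}^Nb_{jk}
\Big(2r^{2q_k}\de^{\gamma+e_j+e_k}u_r+\gamma_k\,\de^{\gamma+e_j-e_k}u_r\Big).
\]

If $b_{jk}\ne0$, then $q_j=q_k+2\ge3$. So \eqref{key} applies to every
derivative that occurs in the sum. Their weights are $\omega(\gamma)+2+2q_k$ and
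$\omega(\gamma)+2$, so the sum is bounded by $cHr^{\alpha-\omega(\gamma)}$. By
\eqref{trivial} and Proposition~\ref{prop:space}, the term $\de^\gamma(Yu)_r$
has the same bound if $\gamma\ne0$, and is bounded by $cH$ if $\gamma=0$. In all
cases,
\[
\|Yw_r\|_\infty\le cHr^{\alpha-2}\qquad(0<r\le1).
\]

Let $\xi=(x,t)$ and $\eta=(y,s)$ be points of $\overline{S_T}$, and put
$\zeta=(E(t-s)y,t)$. If $0<|t-s|\le1$, take $r=|t-s|^{1/2}$. Then \eqref{flow}
for $F=w_r$ and \eqref{space} give
\[
|w(\zeta)-w(\eta)|\le2\|w-w_r\|_\infty+|t-s|\,\|Yw_r\|_\infty
\le cH|t-s|^{\alpha/2}.
\]
The resulting bound is trivial if $t=s$, and it follows from
$\|w\|_\infty\le cH$ if $|t-s|>1$. Finally, $\xi$ and $\zeta$ have the same time
coordinate, so \eqref{space} and the continuity of $w$ give
\[
|w(\xi)-w(\zeta)|\le cH\|x-E(t-s)y\|^\alpha .
\]
Adding the last two inequalities, we obtain
$|w(\xi)-w(\eta)|\le cH\,d(\xi,\eta)^\alpha$.
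\end{proof}

\end{document}
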